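\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem~\ref{thm:dk}}
\newtheorem*{thmB}{Theorem~\ref{thm:classification}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Nor}{\mathcal{N}}
\newcommand{\Ring}{\mathbf{Ring}}
\newcommand{\Dmax}{\Delta_{\max}}
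\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\un}[1]{\underline{#1}}
\newcommand{\rs}{\rightsquigarrow}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Mat}{Mat}

\title{Morita normalization via matrix units and transposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Warg has shown that linear categories under the maximum-preserving simplex
category admit a Morita equivalent normalization, and that a crossed simplicial
group, or its normalization, is self-dual exactly when the underlying simplicial
set has dimension one. We give short direct proofs of both theorems. The first
is reduced to a unitriangular change of basis, which also provides an explicit
inverse to normalization. For the second, we obtain the duality by exchanging
the morphisms into the object $0$ with the morphisms out of it. The
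classification of crossed simplicial groups is not used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The theorem of Dold and Kan \cite{Dol58,Kan58} recovers a simplicial module from
its normalized chain complex. Dold and Puppe \cite{DP61} expressed normalization
by explicit projectors, which Getzler \cite{Get26} has applied to paracyclic
modules. General criteria for equivalences of this kind are due to
S{\l}omi\'nska \cite{Slo04}, Lack and Street \cite{LS15}, and Li \cite{Li26}.
Warg \cite{War26} uses the projectors to normalize the indexing category itself.
His construction applies in particular to the crossed simplicial groups of
Krasauskas \cite{Kra87} and Fiedorowicz--Loday \cite{FL91}.

Some crossed simplicial groups are self-dual. This was shown by Connes
\cite{Con83} for the cyclic category and by Dunn \cite{Dun89} for the dihedral
and quaternionic categories. Elmendorf \cite{Elm93} described cyclic duality by
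order adjoints. Stern \cite[Lemma~3.23]{Ste16} proved that a balanced crossed
simplicial group is an extension of the cyclic or dihedral category by a constant
simplicial group, and Warg showed that these extensions are exactly the self-dual
crossed simplicial groups. In this article we reprove the two main theorems of
\cite{War26} by elementary arguments.

\subsection{Main results}
Let $k$ be a nonzero commutative unital ring, and let $\Dmax\subseteq\Delta$
consist of the maps preserving the maximum. A $k[\Dmax]$-ring is a $k$-linear
category $\cC$ with a linear functor $k[\Dmax]\to\cC$ that is bijective on
objects. Its normalization has hom-modules
$\Nor(\cC)(m,n)=p_n\,\cC(m,n)\,p_m$, where the $p_n$ are the Dold--Puppe
projectors. The first result is \cite[Theorem~4.11]{War26}.

\begin{thmA}[Abstract Dold--Kan correspondence]\leavevmode
\begin{enumerate}
\item For every $k[\Dmax]$-ring $\cC$ and every linear, additive, idempotent
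complete category $\cA$, there is a linear equivalence
$\Fun_k(\cC^\op,\cA)\simeq\Fun_k(\Nor(\cC)^\op,\cA)$. In particular, $\cC$ is
Morita equivalent to $\Nor(\cC)$.
\item Normalization is an equivalence
$\Ring_{k[\Dmax]}\to\Ring_{\Nor(\Dmax)}$.
\end{enumerate}
\end{thmA}

The proof in \cite{War26} develops Morita theory for linear categories and
transports ring structures along an equivalence of module categories. We show
instead that $k[\Dmax]$ is a category of block matrices in which $p_n$ is a
matrix unit. It follows at once that $\cC$ is a category of matrices over
$\Nor(\cC)$.

For a crossed simplicial group $\Delta G$, write $G$ for the simplicial set
$\Delta G(-,0)$ and $\Delta K\to\Delta G\to\Delta H$ for the canonical extension
(Definition~\ref{def:extension}). The second result combines Theorem~5.20,
Lemma~5.15 and Theorem~5.18 of \cite{War26}.

\begin{thmB}
For every crossed simplicial group $\Delta G$, these conditions are equivalent.
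\begin{enumerate}
\item $(\Delta G)^\op$ is equivalent to $\Delta G$.
\item $\Nor(\Delta G)^\op$ is linearly equivalent to $\Nor(\Delta G)$.
\item $\dim G=1$.
\item $K$ is constant and $\Delta H$ is the cyclic or the dihedral category.
\end{enumerate}
Every equivalence as in \textup{(1)} or \textup{(2)} is the identity on objects,
and hence an isomorphism.
\end{thmB}

The substantial step is to construct a duality when $\dim G=1$. In \cite{War26}
one first deduces (4) from the classification of crossed simplicial groups and
the Kan property of simplicial groups. One then constructs dualities of the
paracyclic and paradihedral categories, lifts them to a pullback, and presents
$\Delta G$ as a quotient of that pullback. Our argument stays inside $\Delta G$
and has two steps.
\begin{itemize}
\item A computation with one $2$-simplex shows that $G$ has a single
$G_0$-orbit of nondegenerate edges. This edge produces a rotation of every
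object.
\item A morphism is determined by its action on $\Delta G(0,-)$ and
$\Delta G(-,0)$. We define its transpose by exchanging the two actions.
Transposition is automatically functorial, so only the existence of transposes of
generators has to be checked.
\end{itemize}
Condition (4) then comes out as a corollary. The canonical extension is needed
only for that condition, and it is the only result on crossed simplicial groups
that we quote. We do not reprove the rank formula or the Dwyer--Kan computations
of \cite{War26}, and we do not use them.

Several ingredients have earlier sources. The decomposition indexed by subsets in
Section~\ref{sec:normalization} is that of Dold and Puppe; see also
\cite[Theorem~2.1]{Get26}. Stein \cite[Section~5]{Ste24} uses a similar
triangular change of basis for the monoid of order-preserving maps.
Lemma~\ref{lem:essential}, the element $z$, and the periodic numbering of
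vertices come from \cite[Construction~4.12 and Section~7.3]{War26}. On $\Dmax$
our duality is Elmendorf's order adjoint.

\section{Preliminaries}

\subsection{Simplicial operators}
The objects of $\Delta$ are the numbers $n\in\bN=\{0,1,\dots\}$, and
$\Delta(m,n)$ is the set of weakly increasing maps from $[m]=\{0,\dots,m\}$ to
$[n]$. We put $\un n=[n]\setminus\{n\}$ and write composition as juxtaposition.

\begin{notation}
We use the following morphisms, suppressing the degree $n$.
\begin{itemize}
\item $\delta_i\colon n-1\to n$ is the injection omitting $i$, and
$\sigma_j\colon n\to n-1$ is the surjection repeating $j$. These generate
$\Delta$, and all of them except $\delta_n\colon n-1\to n$ lie in $\Dmax$.
\item $\omega\colon n\to0$ is the unique map, and $v_j\colon0\to n$ has image
$\{j\}$.
\item $\chi_i\colon n\to1$, for $0\le i\le n+1$, takes the value $1$ exactly on
the elements $j\ge i$. These are all the elements of $\Delta(n,1)$.
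\end{itemize}
\end{notation}

A map $\phi\in\Dmax(m,n)$ has a left adjoint $L\phi\in\Delta(n,m)$, given by
$L\phi(i)=\min\{j:\phi(j)\ge i\}$. It satisfies
\begin{equation}\label{eq:adjoint}
L\phi(i)\le j\iff i\le\phi(j).
\end{equation}
For $i<n$ we have $L\delta_i=\sigma_i$ and $L\sigma_i=\delta_{i+1}$.

A simplex of a simplicial set is \emph{degenerate} if it has the form
$y\sigma_j$. The \emph{dimension} is the supremum of the degrees of the
nondegenerate simplices. A $1$-simplex is called an \emph{edge}.

\subsection{Linear categories}
Linear always means $k$-linear. We write $k[\cD]$ for the linearization of a
category $\cD$, and $\Fun_k$ for categories of linear functors. Small linear
categories are \emph{Morita equivalent} if their categories of contravariant
linear functors to $k$-modules are linearly equivalent.

\begin{definition}
Let $\cB$ be a small linear category. A \emph{$\cB$-ring} is a linear functor
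$\cB\to\cC$ that is bijective on objects. With linear functors under $\cB$ as
morphisms, these form a category $\Ring_\cB$.
\end{definition}

We identify the objects of $\cC$ with those of $\cB$, and use the same symbol for
a morphism of $\cB$ and its image in $\cC$. Regarding $\bN$ as a discrete
category, a $k[\bN]$-ring is just a linear category with object set $\bN$.

\section{Morita normalization}\label{sec:normalization}

\subsection{The projectors as matrix units}

\begin{definition}
For $j<n$ let $e_j=\delta_j\sigma_j\in\Dmax(n,n)$. This map sends $j$ to $j+1$
and fixes all other elements. The \emph{Dold--Puppe projectors} are
\[
p_n=(\id-e_0)(\id-e_1)\cdots(\id-e_{n-1})\in k[\Dmax](n,n),\qquad p_0=\id.
\]
\end{definition}

\begin{construction}
For a $k[\bN]$-ring $\cB$, let $\Mat(\cB)$ have object set $\bN$ and hom-modules
\[
\Mat(\cB)(m,n)=\prod_{T\subseteq\un n,\ S\subseteq\un m}\cB(|S|,|T|),
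\]
composed by matrix multiplication. This is functorial in $\cB$.

A morphism $m\to n$ of $\Mat(k[\bN])$ is a linear map between the free modules on
the subsets of $\un m$ and of $\un n$ which preserves the grading by cardinality.
The matrix units $E_{T,S}$ with $|S|=|T|$ form a basis of these maps. For
$\phi\in\Dmax(m,n)$ and $S\subseteq\un m$, put
\[
\rho(\phi)S=\begin{cases}
\phi(S)&\text{if $\phi$ is injective on $S\cup\{m\}$,}\\
0&\text{otherwise.}
\end{cases}
\]
This rule respects composition, so it defines a linear functor
$\rho\colon k[\Dmax]\to\Mat(k[\bN])$.
\end{construction}

\begin{proposition}\label{prop:matrix}
The functor $\rho$ is an isomorphism, and $\rho(p_n)=E_{\un n,\un n}$.
\end{proposition}

\begin{proof}
Let $S\subseteq\un m$ and $T\subseteq\un n$ have the same size. Let $\phi_{T,S}$
be the pointwise largest weakly increasing map that restricts to the increasing
bijection $S\cup\{m\}\to T\cup\{n\}$. Its image is $T\cup\{n\}$, and the maxima
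of its nonempty fibers form $S\cup\{m\}$. Every $\phi\in\Dmax(m,n)$ is determined
by its image and these maxima, so it equals $\phi_{T,S}$ for exactly one pair.

We have $\rho(\phi_{T,S})S=T$, and $\rho(\phi)S=T$ implies $\phi\le\phi_{T,S}$.
Hence $\rho$ is unitriangular in the finite bases $(\phi_{T,S})$ and $(E_{T,S})$,
with respect to the pointwise order. It is therefore bijective on hom-modules.

The operator $\rho(e_j)$ fixes $S\subseteq\un n$ if $j\notin S$, and kills $S$ if
$j$ and $j+1$ both lie in $S\cup\{n\}$. So every $\rho(e_j)$ kills $\un n$, and
$\rho(p_n)$ fixes $\un n$. If $S\ne\un n$, let $j$ be the largest element of
$\un n\setminus S$. Then $\rho(\id-e_i)$ fixes $S$ for $i>j$ and kills $S$ for
$i=j$. Thus $\rho(p_n)S=0$.
\end{proof}

From now on we identify $k[\Dmax]$ with $\Mat(k[\bN])$.

\begin{corollary}\label{cor:projector}
The $p_n$ are idempotent, and $p_n\delta_i=0$ and $\sigma_ip_n=0$ for $i<n$.
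Moreover, there are morphisms $c_i,c_i'$ in $k[\Dmax]$ with
\[
\id-p_n=\sum_{i<n}\delta_ic_i=\sum_{i<n}c_i'\sigma_i.
\]
\end{corollary}

\begin{proof}
The first claims hold because $p_n=E_{\un n,\un n}$ and $\un{n-1}$ has no subset
of size $n$. For the last, expand the product defining $p_n$. Each term other
than $\id$ begins with some $\delta_i$ and ends with some $\sigma_j$, where
$i,j<n$.
\end{proof}

\subsection{The Dold--Kan correspondence}

\begin{definition}
The \emph{normalization} of a $k[\Dmax]$-ring $\cC$ is the $k[\bN]$-ring with
\[
\Nor(\cC)(m,n)=p_n\,\cC(m,n)\,p_m,
\]
composition as in $\cC$, and identities $p_n$. Morphisms of $k[\Dmax]$-rings are
normalized by restriction. We abbreviate $\Nor(k[\cD])$ to $\Nor(\cD)$.
\end{definition}

By the Yoneda lemma this agrees with the definition in \cite{War26}, where
$\Nor(\cC)$ consists of the module maps between the images of the $p_n$ on the
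representable modules. Proposition~\ref{prop:matrix} gives $\Nor(\Dmax)=k[\bN]$.

\begin{theorem}[Abstract Dold--Kan correspondence]\label{thm:dk}\leavevmode
\begin{enumerate}
\item For every $k[\Dmax]$-ring $\cC$ and every linear, additive, idempotent
complete category $\cA$, there is a linear equivalence
$\Fun_k(\cC^\op,\cA)\simeq\Fun_k(\Nor(\cC)^\op,\cA)$. In particular, $\cC$ is
Morita equivalent to $\Nor(\cC)$.
\item The functor $\Nor\colon\Ring_{k[\Dmax]}\to\Ring_{\Nor(\Dmax)}$ is an
equivalence, with quasi-inverse $\Mat$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $S\subseteq\un n$ of size $r$, put $\iota_S=E_{S,\un r}\colon r\to n$ and
$\pi_S=E_{\un r,S}\colon n\to r$. These morphisms satisfy
\begin{equation}\label{eq:units}
\begin{gathered}
\iota_Sp_r=\iota_S,\qquad p_r\pi_S=\pi_S,\qquad
\sum_{S\subseteq\un n}\iota_S\pi_S=\id_n,\\
\pi_S\iota_S=p_r,\qquad \pi_T\iota_S=0\quad(T\neq S)
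\end{gathered}
\end{equation}
in $k[\Dmax]$, and hence in $\cC$.

We start with (2). By \eqref{eq:units}, the assignments
\[
f\longmapsto(\pi_Tf\iota_S)_{T,S},\qquad
(f_{T,S})\longmapsto\sum_{T,S}\iota_Tf_{T,S}\pi_S
\]
are mutually inverse linear functors between $\cC$ and $\Mat(\Nor(\cC))$. They
are natural in $\cC$. They are also functors under $k[\Dmax]$, since the first
sends a morphism coming from $k[\Dmax]$ to its own matrix. Conversely,
$p_n\Mat(\cB)(m,n)p_m$ consists of the matrices supported at the entry
$(\un n,\un m)$. So $\Nor(\Mat(\cB))\cong\cB$, naturally in $\cB$.

For (1), let $X\colon\cC^\op\to\cA$ be linear. The images of the idempotents
$X(p_n)$ form a linear functor $NX\colon\Nor(\cC)^\op\to\cA$. In the other
direction, given $Y\colon\Nor(\cC)^\op\to\cA$, put
\[
(MY)_n=\bigoplus_{S\subseteq\un n}Y_{|S|}
\]
and let $f\in\cC(m,n)$ act by the matrix with entries $Y(\pi_Tf\iota_S)$. Then
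$p_n$ acts as the projection onto the summand $S=\un n$, so $NMY\cong Y$. By
\eqref{eq:units}, the maps $X(\iota_S)$ form an isomorphism $X_n\to(MNX)_n$,
whose inverse has components $X(\pi_S)$. It is natural in $n$ because
$f\iota_S=\sum_T\iota_T(\pi_Tf\iota_S)$. Both isomorphisms are natural in $X$ and
$Y$, so $N$ and $M$ are quasi-inverse linear functors.
\end{proof}

\begin{lemma}\label{lem:essential}
Let $\Dmax\to\cD$ be bijective on objects. Call $f\in\cD(m,n)$ \emph{essential}
if it is neither of the form $\delta_if'$ with $i<n$ nor of the form
$f'\sigma_j$. Then $\Nor(\cD)(m,n)\ne0$ if and only if $\cD(m,n)$ contains an
essential morphism.
\end{lemma}

\begin{proof}
By Corollary~\ref{cor:projector}, $p_nfp_m=0$ for inessential $f$, and
$f-p_nfp_m$ is always a linear combination of inessential morphisms. So an
essential $f$ has coefficient $1\neq0$ in $p_nfp_m$.
\end{proof}

\section{Crossed simplicial groups}

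\subsection{Vertices and simplices}

\begin{definition}
A \emph{crossed simplicial group} is a category $\Delta G$ containing $\Delta$,
with the same objects, in which every morphism $m\to n$ has a unique \emph{normal
form} $\phi g$ with $\phi\in\Delta(m,n)$ and $g\in\Aut(m)$. We write
\[
G_n=\Delta G(n,0),\qquad V_n=\Delta G(0,n).
\]
The sets $G_n$ form a simplicial set $G$ under precomposition.
\end{definition}

By the normal form, $g\mapsto\omega g$ is a bijection $\Aut(n)\to G_n$. In
particular $G_0=\Aut(0)$ is a group, with unit written $1$. Each element of $V_n$
is uniquely $v_ja$ with $j\in[n]$ and $a\in G_0$. So every $f\colon m\to n$
induces a map $|f|\colon[m]\to[n]$ by
\begin{equation}\label{eq:vertex}
fv_j=v_{|f|(j)}\,(\omega fv_j).
\end{equation}
This is functorial in $f$, and $|\phi|=\phi$ for $\phi$ in $\Delta$.

The group $G_0$ acts on $G$ by postcomposition, preserving degeneracy. The action
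is free, as one sees by composing with $v_0$. For $a\in G_0$, define
$a_n\in\Aut(n)$ by $\omega a_n=a\omega$. Then $a\mapsto a_n$ is an injective
homomorphism. The \emph{parity} $\eps(a)\in\{1,-1\}$ is the sign of the
permutation $|a_1|$.

\begin{lemma}\label{lem:determined}
A morphism $f$ is determined by $\omega f$ and $|f|$. It lies in $\Delta$ if and
only if $\omega f=\omega$.
\end{lemma}

\begin{proof}
If $f=\phi g$ is the normal form, then $\omega f=\omega g$ determines $g$, and
$\phi=|f|\,|g|^{-1}$.
\end{proof}

\begin{lemma}\label{lem:blocks}
Let $h\in\Aut(n)$.
\begin{enumerate}
\item Suppose that the simplex $\omega h$ restricts to $a\omega$ on an interval
$I\subseteq[n]$. Then $hv_j=v_{|h|(j)}a$ for $j\in I$. On $I$, the map $|h|$ is
increasing if $\eps(a)=1$ and decreasing if $\eps(a)=-1$.
\item Suppose that $\omega h=\omega g\chi_i$ with $g\in\Aut(1)$. Then $|h|$ maps
the fiber of $|g|\chi_i$ over $0$ onto an initial segment of $[n]$.
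\end{enumerate}
In particular, $a_nv_j=v_ja$ if $\eps(a)=1$, and $a_nv_j=v_{n-j}a$ if
$\eps(a)=-1$.
\end{lemma}

\begin{proof}
The formula in (1) is \eqref{eq:vertex}. If $\eta\in\Delta(1,n)$ has image in
$I$, then $\omega h\eta a_1^{-1}=\omega$. So $h\eta a_1^{-1}$ lies in $\Delta$,
and $|h|\,\eta\,|a_1|^{-1}$ is weakly increasing. This proves (1). In (2), the
normal form of $g\chi_i$ is $\psi h$ for some $\psi\in\Delta(n,1)$. Thus
$|g|\chi_i=\psi|h|$, and $\psi^{-1}(0)$ is an initial segment. The last claim is
(1) for $h=a_n$ and $I=[n]$.
\end{proof}

\begin{lemma}\label{lem:orbits}
If $x$ is a nondegenerate edge of $G$, then $x\chi_0,\dots,x\chi_n$ lie in
distinct $G_0$-orbits of $G_n$. If $G_n$ has exactly $n+1$ orbits for every $n$,
then $\dim G=1$.
\end{lemma}

\begin{proof}
The restriction of $x\chi_i$ to $\{j-1,j\}$ is nondegenerate exactly when $j=i$,
which gives the first claim. The degenerate edges $a\omega$ form one orbit. So,
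under the hypothesis of the second claim, there is a nondegenerate edge $x$, and
every simplex has the form $ax\chi_i$. Such a simplex is degenerate in degrees
$n\geq2$.
\end{proof}

\begin{definition}\label{def:extension}
We recall the \emph{canonical extension} from \cite[Theorem~I.7]{DK15}; it is due
to \cite{Kra87,FL91}. There is a homomorphism from $\Aut(n)$ to the group of
signed permutations of $[n]$, which sends $g$ to $|g|$ with the following signs.
Let $h\in\Aut(n+1)$ satisfy $\omega h=\omega g\sigma_j$. The sign at $j$ records
whether $|h|$ preserves or reverses the order of $j$ and $j+1$. The images $H_n$
of these homomorphisms are the automorphism groups of a crossed simplicial group
$\Delta H$, and their kernels $K_n$ form a simplicial group $K$.

By Lemma~\ref{lem:blocks}(1), the sign at $j$ is $\eps(\omega gv_j)$. The
\emph{cyclic category} is the case where each $H_n$ is generated by the cycle
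$j\mapsto j+1$ with all signs positive. The \emph{dihedral category} is the case
where the reversal $j\mapsto n-j$ with all signs negative is added as a
generator. These groups have orders $n+1$ and $2(n+1)$. The simplicial group $K$
is \emph{constant} if $K_n=\{a_n:a\in K_0\}$ for all $n$.
\end{definition}

\subsection{Support of the normalized category}
Write $m\rs n$ if $\Nor(\Delta G)(m,n)\ne0$. In this case $n$ is a
\emph{successor} of $m$, and $m$ a \emph{predecessor} of $n$. Let
$R\subseteq\bN$ be the set of degrees of nondegenerate simplices of $G$. Note
that $0\in R$.

\begin{lemma}\label{lem:support}\leavevmode
\begin{enumerate}
\item The largest successor of $m$ is $m+1$.
\item The set of predecessors of $0$ is $R$.
\item If $r\in R$, then $n+r\rs n$ for every $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:essential}. The coface $\delta_{m+1}\colon m\to m+1$ is
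essential, because $|\delta_{m+1}|$ is injective and takes every value $i\le m$.
If $n>m+1$, then in every normal form $\phi g\colon m\to n$ the map $\phi$ omits
some $i<n$, and so factors through $\delta_i$. This proves (1). The essential
morphisms $r\to0$ are the nondegenerate simplices, which proves (2).

For (3), choose a nondegenerate $y\in G_r$. Define $g\in\Aut(n+r)$ by
$\omega g=y\psi$, where $\psi(j)=\min(j,r)$. Choose $\phi\in\Delta(n+r,n)$
bijective on the $(n+1)$-element set $|g|(\{r,\dots,r+n\})$, and put $f=\phi g$.
Then $|f|$ is bijective on $\{r,\dots,r+n\}$. This excludes $f=\delta_if'$, and
also $f=f'\sigma_j$ with $j\ge r$. If $f=f'\sigma_j$ with $j<r$, then the
restriction of $\omega f=y\psi$ to $[r]$ is degenerate. But this restriction is
$y$. Hence $f$ is essential.
\end{proof}

\subsection{Classification}

\begin{proposition}\label{prop:normal-necessary}
If $F\colon\Nor(\Delta G)^\op\to\Nor(\Delta G)$ is a linear equivalence, then
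$\dim G=1$ and $F$ is the identity on objects.
\end{proposition}

\begin{proof}
Isomorphic objects have the same successors, so they are equal by
Lemma~\ref{lem:support}(1). Thus $F$ permutes $\bN$, and $m\rs n$ holds exactly
when $Fn\rs Fm$. In particular, $m$ has as many successors as $Fm$ has
predecessors.

Every $m$ has the successors $m$ and $m+1$. So $0$ has at least two predecessors,
and $R$ contains some $r>0$. Every $n>0$ therefore has at least three
predecessors, namely $n-1$, $n$ and $n+r$. As $0$ has exactly two successors, we
get $F0=0$ and $|R|=2$. Then $F1>0$, so $1$ has at least three successors. These
must be $0$, $1$ and $2$. Hence $1\in R$, and $R=\{0,1\}$.

Suppose that $F$ fixes $0,\dots,n$, and let $Fm=n+1$, so that $m>n$. From
$n+1\rs n$ we obtain $n\rs m$, and so $m=n+1$. By induction $F$ fixes every
object.
\end{proof}

\begin{proposition}\label{prop:necessary}
If $F\colon(\Delta G)^\op\to\Delta G$ is an equivalence, then $\dim G=1$ and $F$
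is the identity on objects.
\end{proposition}

\begin{proof}
The functor $|-|$ shows that $m$ is a retract of $n$ only if $m\le n$, and the
converse already holds in $\Delta$. Being a retract is a self-dual notion. So $F$
induces an automorphism of the ordered set $\bN$, which must be the identity.
Then $F$ maps $V_n$ bijectively to $G_n$, taking right $G_0$-orbits to left
$G_0$-orbits. Since $V_n$ has $n+1$ orbits, Lemma~\ref{lem:orbits} applies.
\end{proof}

\begin{theorem}\label{thm:classification}
For every crossed simplicial group $\Delta G$, these conditions are equivalent.
\begin{enumerate}
\item $(\Delta G)^\op$ is equivalent to $\Delta G$.
\item $\Nor(\Delta G)^\op$ is linearly equivalent to $\Nor(\Delta G)$.
\item $\dim G=1$.
\item $K$ is constant and $\Delta H$ is the cyclic or the dihedral category.
\end{enumerate}
Every equivalence as in \textup{(1)} or \textup{(2)} is the identity on objects,
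and hence an isomorphism.
\end{theorem}

\begin{proof}
Propositions~\ref{prop:normal-necessary} and~\ref{prop:necessary} give
$(2)\Rightarrow(3)$, $(1)\Rightarrow(3)$ and the last assertion.

Assume (4). The $G_0$-orbits of $G_n$ correspond to the right cosets of
$A_n=\{a_n:a\in G_0\}$ in $\Aut(n)$. Since $K$ is constant, $A_n$ contains $K_n$
and $A_n/K_n\cong H_0$. So $A_n$ has index $|H_n|/|H_0|=n+1$, and
Lemma~\ref{lem:orbits} gives (3).

The implications from (3) to (4), (1) and (2) are Corollary~\ref{cor:extension},
Theorem~\ref{thm:duality} and Corollary~\ref{cor:normal-duality} in the next
section.
\end{proof}

\section{Self-duality in dimension one}

In this section $\Delta G$ is a crossed simplicial group with $\dim G=1$.

\subsection{The rotations}
The following lemma imitates the product $s_0(g)s_1(g)$ in a simplicial group.

\begin{lemma}\label{lem:rigid}
If $g\in\Aut(1)$ and $gv_1=v_1$, then $g=\id$.
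\end{lemma}

\begin{proof}
Put $y=\omega g$, so that $yv_1=1$. Define $h\in\Aut(2)$ by
$\omega h=y\sigma_1=y\chi_1$. Then $\omega h\delta_0=\omega$ and
$\omega h\delta_2=y$. Since $|g|=\id$, Lemma~\ref{lem:blocks} shows that $|h|$
fixes $0$ and is increasing on $\{1,2\}$. So $|h|=\id$, and
Lemma~\ref{lem:determined} gives
\[
h\delta_0=\delta_0,\qquad h\delta_2=\delta_2g.
\]
The $2$-simplex $u=y\sigma_0h$ therefore has the faces
\[
u\delta_0=y\sigma_0\delta_0=y,\qquad
u\delta_2=y\sigma_0\delta_2g=yv_0\omega g=(yv_0)\,y.
\]
As $\dim G=1$, the simplex $u$ factors through $\sigma_1$ or $\sigma_0$, so one
of these two faces is degenerate. Both lie in the orbit of $y$. Hence $y$ is
degenerate, and $y=yv_1\omega=\omega$.
\end{proof}

\begin{lemma}\label{lem:edge}
There is exactly one nondegenerate edge $x$ with $xv_1=1$. Define $g\in\Aut(1)$
and $z\in G_0$ by $\omega g=x$ and $xv_0=z^{-1}$. Then $|g|$ exchanges $0$ and
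$1$, and
\[
\eps(z)=1,\qquad aza^{-1}=z^{\eps(a)}\quad(a\in G_0).
\]
\end{lemma}

\begin{proof}
Every orbit of nondegenerate edges contains an $x$ with $xv_1=1$. The
corresponding $g$ satisfies $gv_1\in\{v_0,v_1\}$ by \eqref{eq:vertex}. Since
$g\ne\id$, Lemma~\ref{lem:rigid} gives $gv_1=v_0$. The same lemma shows that an
automorphism of $1$ is determined by its value on $v_1$. So $g$ and $x$ are
unique, and $gv_0=v_1z^{-1}$.

Every edge is now $b\omega$ or $bx$ with $b\in G_0$, so $g^2$ is $b_1$ or $b_1g$.
The second case would give $g=b_1$ and make $x$ degenerate. Thus $g^2=b_1$, and
$g^2v_1=v_1z^{-1}$ yields $b=z^{-1}$ and $\eps(z)=1$.

Finally, put $g'=a_1ga_1^{-1}$. If $\eps(a)=1$, then $g'v_1=v_0$, so $g'=g$. If
$\eps(a)=-1$, then $g'gv_1=g'v_0=v_1$, so $g'=g^{-1}$. Squaring gives
$aza^{-1}=z^{\eps(a)}$.
\end{proof}

\begin{notation}
In $G_n$, put $w_i=x\chi_i$ for $0\le i\le n+1$. Then $w_0=\omega$ and
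$w_{n+1}=z^{-1}\omega$. Extend $w_i\in G_n$ and $v_j\in V_n$ to all integer
indices by
\begin{equation}\label{eq:periodic}
w_{i+n+1}=z^{-1}w_i,\qquad v_{j+n+1}=v_jz.
\end{equation}
\end{notation}

Since $\dim G=1$, every simplex has the form $y\chi_i$ for an edge $y$. By
Lemmas~\ref{lem:edge} and~\ref{lem:orbits}, each element of $G_n$ is therefore
uniquely $aw_i$ with $a\in G_0$ and $0\le i\le n$.

\begin{proposition}\label{prop:rotation}
For each $n$ there is $t\in\Aut(n)$ such that, for all $i,j\in\bZ$ and
$a\in G_0$,
\begin{align*}
tv_j&=v_{j+1},&w_it&=w_{i-1},\\
a_nv_j&=v_ja,&w_ia_n&=aw_i&&\text{if }\eps(a)=1,\\
a_nv_j&=v_{n-j}a,&w_ia_n&=aw_{-i}&&\text{if }\eps(a)=-1.
\end{align*}
Every automorphism of $n$ is uniquely $a_nt^{-i}$ with $0\le i\le n$. For
$n\geq1$ we have $\delta_0=t\delta_n$.
\end{proposition}

\begin{proof}
The formulas for $a_nv_j$ hold for $j\in[n]$ by Lemma~\ref{lem:blocks}. They
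extend to all $j$ because $az=z^{\eps(a)}a$.

Define $r_i\in\Aut(n)$ by $\omega r_i=w_i$. We claim that $r_iv_j=v_{j-i}$ for
all $i,j$. Since $r_{i+n+1}=z_n^{-1}r_i$ and $z_nv_j=v_{j+n+1}$, it suffices to
treat $i,j\in[n]$. We may assume $i\geq1$, as $r_0=\id$. The simplex $w_i$
restricts to $\omega$ on $\{i,\dots,n\}$ and to $z^{-1}\omega$ on
$\{0,\dots,i-1\}$. By Lemmas~\ref{lem:blocks} and~\ref{lem:edge}, the permutation
$|r_i|$ is increasing on both intervals and maps $\{i,\dots,n\}$ onto an initial
segment. Hence $r_iv_j=v_{j-i}$ for $j\ge i$, and
$r_iv_j=v_{j-i+n+1}z^{-1}=v_{j-i}$ for $j<i$. This proves the claim.

Every automorphism is uniquely $a_nr_i$ with $i\in[n]$, because
$\omega a_nr_i=aw_i$. If it fixes $V_n$ pointwise, then $v_i=a_nr_iv_i=a_nv_0$.
Applying $\omega$ gives $a=1$, and then $i=0$. So $\Aut(n)$ acts faithfully on
$V_n$. Put $t=r_{-1}$. Comparing actions on $V_n$, we find
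\[
r_i=t^{-i},\qquad ta_n=a_nt^{\eps(a)}.
\]
Thus $w_i=\omega t^{-i}$, and the formulas for $w_it$ and $w_ia_n$ follow.

Lastly, $\omega t^{-1}\delta_0=x\chi_1\delta_0=\omega$ and
$|t^{-1}\delta_0|=\delta_n$. So $t^{-1}\delta_0=\delta_n$ by
Lemma~\ref{lem:determined}.
\end{proof}

\begin{corollary}\label{cor:extension}
The simplicial group $K$ is constant. The category $\Delta H$ is cyclic if $\eps$
is trivial, and dihedral otherwise.
\end{corollary}

\begin{proof}
Since $\eps(z)=1$, the image of $t$ in $H_n$ is the cycle with all signs
positive. The image of $a_n$ is the identity if $\eps(a)=1$, and the reversal
with all signs negative otherwise. These elements generate $H_n$. For $i\in[n]$,
the image of $a_nt^{-i}$ is trivial exactly when $\eps(a)=1$ and $i=0$. So
$K_n=\{a_n:\eps(a)=1\}$.
\end{proof}

\subsection{Transposition}

\begin{definition}
Define bijections $\flat\colon G_n\to V_n$ and $\sharp\colon V_n\to G_n$ by
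\[
(aw_i)^\flat=v_ia^{-1},\qquad (v_ja)^\sharp=a^{-1}w_{j-n}
\qquad(a\in G_0,\ i,j\in[n]).
\]
By \eqref{eq:periodic}, these formulas remain valid for all $i,j\in\bZ$. A
\emph{transpose} of $f\colon m\to n$ is a morphism $f^*\colon n\to m$ such that
\begin{equation}\label{eq:transpose}
f^*w^\flat=(wf)^\flat\quad(w\in G_n),\qquad
v^\sharp f^*=(fv)^\sharp\quad(v\in V_m).
\end{equation}
\end{definition}

\begin{theorem}\label{thm:duality}
Every morphism has a unique transpose, and $f\mapsto f^*$ is an isomorphism
$(\Delta G)^\op\to\Delta G$. It satisfies $\phi^*=L\phi$ for $\phi$ in $\Dmax$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:determined}, a morphism is determined by its actions on the
sets $V_n$ and $G_n$. As $\flat$ and $\sharp$ are bijections,
\eqref{eq:transpose} shows that $f$ and $f^*$ determine each other. It also shows
that $\id^*=\id$, and that $f^*h^*$ is a transpose of $hf$ whenever $f^*$ and
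$h^*$ exist.

By Proposition~\ref{prop:rotation}, $\Delta G$ is generated by $\Dmax$, the
powers of the rotations $t$, and the $a_n$. We exhibit transposes of these
generators. By equivariance under $G_0$, it suffices to check
\eqref{eq:transpose} for $w=w_i$ and $v=v_j$, with $i\in[n]$ and $j\in[m]$.
\begin{itemize}
\item Let $\phi\in\Dmax(m,n)$ and $\lambda=L\phi$. By \eqref{eq:adjoint} we have
$\chi_i\phi=\chi_{\lambda(i)}$ and $\chi_{j+1}\lambda=\chi_{\phi(j)+1}$. Since
$v_j^\sharp=zw_{j+1}$ in every degree, we get
\[
\lambda w_i^\flat=v_{\lambda(i)}=(w_i\phi)^\flat,\qquad
v_j^\sharp\lambda=zw_{\phi(j)+1}=(\phi v_j)^\sharp.
\]
\item The transpose of $t^s$ is $t^{-s}$, because
\[
t^{-s}w_i^\flat=v_{i-s}=(w_it^s)^\flat,\qquad
v_j^\sharp t^{-s}=w_{j+s-n}=(t^sv_j)^\sharp.
\]
\item If $\eps(a)=1$, the transpose of $a_n$ is $a_n^{-1}$, because
\[
a_n^{-1}w_i^\flat=v_ia^{-1}=(w_ia_n)^\flat,\qquad
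v_j^\sharp a_n^{-1}=a^{-1}w_{j-n}=(a_nv_j)^\sharp.
\]
\item If $\eps(a)=-1$, the transpose of $a_n$ is $t^{-n}a_n^{-1}$, because
\[
t^{-n}a_n^{-1}w_i^\flat=v_{-i}a^{-1}=(w_ia_n)^\flat,\qquad
v_j^\sharp t^{-n}a_n^{-1}=a^{-1}w_{-j}=(a_nv_j)^\sharp.
\]
\end{itemize}
So transposition is a faithful functor $(\Delta G)^\op\to\Delta G$ which is the
identity on objects. Its image is a subcategory containing all powers of $t$, and
hence all $a_n$. It contains $\sigma_i=\delta_i^*$ and $\delta_{i+1}=\sigma_i^*$
for $i<n$, and hence also $\delta_0=t\delta_n$. These morphisms generate
$\Delta G$, so the functor is full.
\end{proof}

\begin{corollary}\label{cor:normal-duality}
There is a linear isomorphism $\Nor(\Delta G)^\op\cong\Nor(\Delta G)$.
\end{corollary}

\begin{proof}
Extend transposition linearly to $\cC=k[\Delta G]$, and put $q_n=p_n^*$. Since
$\delta_i^*=\sigma_i$ for $i<n$, transposing Corollary~\ref{cor:projector} gives
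$\sigma_iq_n=0$ and $\id-q_n=\sum_{i<n}c_i^*\sigma_i$. Together with
$\sigma_ip_n=0$ and $\id-p_n=\sum_{i<n}c_i'\sigma_i$, this yields
\[
p_nq_n=q_n,\qquad q_np_n=p_n.
\]
Transposition maps $\Nor(\cC)(m,n)$ bijectively to $q_m\,\cC(n,m)\,q_n$. By the
two identities, right multiplication by $p_n$ maps the latter module bijectively
to $\Nor(\cC)(n,m)$, with inverse given by right multiplication by $q_n$.

The composite $f\mapsto f^*p_n$ sends $p_n$ to $p_n$. For $f\in\Nor(\cC)(l,m)$
and $h\in\Nor(\cC)(m,n)$ we have $p_mh^*=h^*$, and so
$(f^*p_m)(h^*p_n)=(hf)^*p_n$. It is therefore the required isomorphism.
\end{proof}

\end{document}
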